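\documentclass[10pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Pv}{\mathbb P}
\newcommand{\Ev}{\mathbb E}
\newcommand{\dG}{\mathrm d_G}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\CV}{\mathcal V}
\newcommand{\CT}{\mathcal T}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
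\newcommand{\op}{o_{\Pv}}
\newcommand{\Op}{O_{\Pv}}

\begin{document}
\title{How far apart are two vertices of the configuration model?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the graph distance between two vertices of the configuration model, assuming only that the degree sequence is supercritical. We prove that the distance has tight fluctuations around an explicit value, found by iterating the generating function of the forward degrees, and we identify its law up to $o(1)$ in total variation. When no single vertex carries a positive share of the sum of the squared degrees, the law has a closed form, whether or not the variance of the degrees stays bounded.

For power-law degrees with exponent $\tau\in(2,3)$ truncated at \emph{any} level $M_n\to\infty$, typical distances are $\log n/\log\nu_n+2\log\log M_n/|\log(\tau-2)|$ up to tight fluctuations, where $\nu_n$ is the mean forward degree. This settles the range of truncations left open by van der Hofstad and Komj\'athy. It also shows that their centering, which has $(3-\tau)\log M_n$ in place of $\log\nu_n$, must be corrected.

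The results apply after a targeted attack as well, and they give distances up to tight fluctuations at the boundary exponents $\tau=3$ and $\tau=2$.
\end{abstract}
\maketitle

\section{Introduction and results}

Many networks, from acquaintance networks to the Internet, are \emph{small worlds}: two of their vertices are usually a few steps apart. Many also have heavy-tailed degrees, and random graphs explain how the second feature affects the first \cite{NSW,H2}. The standard test case is the configuration model with i.i.d.\ power-law degrees of exponent $\tau$. For $\tau>3$, the distance between two random vertices is a multiple of $\log n$, with tight fluctuations described by two martingale limits \cite{HHM}. For $\tau\in(2,3)$ it is $2\log\log n/|\log(\tau-2)|$, again with tight fluctuations \cite{HHZ}. For $\tau\in(1,2)$ it is two or three \cite{EHHZ}. Each of these results has its own proof, tied to its own tail condition.

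Measured power laws often end in a cutoff. Van der Hofstad and Komj\'athy \cite{HK} considered a power law with $\tau\in(2,3)$ truncated at $M_n=n^{\beta_n}$. In line with a prediction of Dorogovtsev, Mendes and Samukhin \cite{DMS}, their main theorem states that typical distances have tight fluctuations around
\begin{equation}\label{eq:HK}
\frac{2\log\log M_n}{|\log(\tau-2)|}+\frac1{(3-\tau)\beta_n},
\end{equation}
provided that $\beta_n(\log n)^\gamma\to\infty$ for some $\gamma<1$. They conjectured that this extends to all $M_n\to\infty$, and even to bounded $M_n$.

The aim of this paper is to remove the restriction on the cutoff, and with it the power law. We first state the outcome informally. Let $\ell_n$ be the total degree, let $D_n^\star$ be the forward degree along a random edge, and put
\begin{equation}\label{eq:psi}
\nu_n:=\Ev[D_n^\star],\qquad \psi_n(p):=1-\Ev\big[(1-p)^{D_n^\star}\big].
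\end{equation}

\begin{theorem*}
Let $v_r,v_b$ be uniformly chosen vertices, conditioned to be connected. For every supercritical degree sequence with bounded average degree, $\dG(v_r,v_b)-2t_n$ is tight, where $t_n$ is the number of iterations of $\psi_n$ needed to take $\ell_n^{-1/2}$ above a small fixed constant. For a power law with $\tau\in(2,3)$ truncated at any $M_n\to\infty$,
\begin{equation}\label{eq:meta}
\dG(v_r,v_b)-\frac{2\log\log M_n}{|\log(\tau-2)|}-\frac{\log n}{\log\nu_n}\quad\text{is tight.}
\end{equation}
\end{theorem*}

The precise versions below also cover unbounded average degree and arbitrary pairs of vertices, and they give the law of the fluctuations.

Since $\nu_n=M_n^{3-\tau+o(1)}$, the centerings in \eqref{eq:HK} and \eqref{eq:meta} agree when $\beta_n$ stays away from zero. In general they do not, because an error in $\nu_n$ is raised to a power of order $1/\beta_n$ when paths are counted. Example~\ref{ex:hard} shows that \eqref{eq:HK} fails for a pure truncated power law as soon as $\beta_n=o((\log n)^{-1/2})$. So the conjecture is false as posed, and the statement in \cite{HK} needs a correction inside its own range. It becomes true in the whole range once $1/((3-\tau)\beta_n)$ is replaced by $\log n/\log\nu_n$.

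The closest earlier results on fluctuations are those of \cite{HHM,HHZ,HK}. First-order asymptotics are known more widely: see \cite{H2} for an overview, \cite{DMM} for $\tau=3$ and \cite{NR} for attacked power-law graphs. Recent work treats multipartite models \cite{Mai} and diameter bounds for general degrees \cite{ARY}. We know of no earlier result that gives tight fluctuations without a tail or moment condition.

Several ingredients of our proof are borrowed. That two neighborhoods meet when the product of their sizes reaches $n$ is the birthday principle, used in \cite{BF,HHM,HHZ} and made the basis of an axiomatic approach by Borassi, Crescenzi and Trevisan \cite{BCT}. Iterating the generating function is the method of \cite{NSW,DMS}. Our treatment of a few dominant degrees parallels the birthday problem of Camarri and Pitman \cite{CP} and uses a process of the type in \cite{AL}. Detaching half-edges to form leaves is a device of Janson \cite{Jan}. The form of \eqref{eq:pl} below is that of \cite{HK}.

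\subsection{The model and the main results}
Let $d_1\ge\dots\ge d_n\ge1$ be integers, which may depend on $n$, with even sum $\ell=\ell_n$. Vertex $v\in[n]$ receives $d_v$ half-edges, and a uniform pairing of all half-edges defines the configuration model. We write $\dG$ for its graph distance. The degree of a uniform vertex is $D_n$, and $D_n^\star+1$ is the degree of the vertex attached to a uniform half-edge. We often drop the subscript $n$.

\subsubsection{Setting and assumptions}
The following is assumed throughout.

\begin{assumption}[Supercriticality]\label{as:super}
There are an integer $K$ and $c\in(0,1]$ such that $\Ev[\min(D_n^\star,K)]\ge1+c$ for all large $n$.
\end{assumption}

Equivalently, no subsequence of $(D_n^\star)$ converges in distribution to a variable with mean at most one. This holds if all degrees are at least three. It also holds under the usual conditions for a giant component: $D_n\to D$ in distribution, $\Ev[D_n]\to\Ev[D]<\infty$ and $\Ev[D(D-2)]>0$.

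Unless stated otherwise, $v_r\ne v_b$ (red and blue) is an \emph{arbitrary} sequence of pairs of vertices. The results are therefore uniform in the pair, and they hold for uniformly chosen vertices too.

\begin{definition}[Labelled trees]\label{def:trees}
For $q\in\{r,b\}$, the root of the tree $\CT_q$ has label $v_q$ and $d_{v_q}$ children. Every other individual independently \emph{draws} one of the $\ell$ half-edges uniformly, takes the vertex $w$ attached to it as its label, and has $d_w-1$ children. The two trees are independent. Let $Z_k^{(q)}$ be the size of generation $k$, and let $W_q:=\lim_k Z_k^{(q)}/\nu^{k-1}$ be the martingale limit.

Given a threshold $\theta\ge2$, let
\[
A_q:=\min\{k\ge0: Z^{(q)}_{k+1}=0\text{ or }Z^{(q)}_{k+1}\ge\theta\}.
\]
The tree \emph{fails} in the first case and \emph{succeeds} in the second. The \emph{stopped tree} consists of generations $0,\dots,A_q$. Individuals of generation $A_q$ are \emph{outer}, and earlier ones are \emph{inner}. Let $X_q$ be the set of half-edges that are attached to its outer labels and were not drawn in it, and let $x_q:=|X_q|$. Finally, $\CV$ is the set of all labels of the two stopped trees.
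\end{definition}

\subsubsection{Typical distances}
Put $p_0:=c/(4K)$, write $\psi^{\circ k}$ for the $k$-fold iterate of $\psi$, and define
\begin{equation}\label{eq:t}
t(d,\theta):=\min\{k\ge0: d\,\psi^{\circ k}(1/\theta)\ge p_0\}.
\end{equation}

\begin{theorem}[Tight fluctuations]\label{thm:tight}
The probability that $v_r$ and $v_b$ are connected stays away from zero. Conditionally on this event,
\[
\dG(v_r,v_b)-t(d_{v_r},\sqrt{\ell})-t(d_{v_b},\sqrt\ell)
\]
is tight. If the two vertices are uniformly chosen and $(D_n)$ is tight, the same holds for $\dG(v_r,v_b)-2t_n$ with $t_n:=t(1,\sqrt\ell)$.
\end{theorem}

The law of the distance has a closed form under the Lindeberg-type condition
\begin{equation}\label{eq:lind}
d_1^2=o\Big(\sum\nolimits_{v\in[n]}d_v^2\Big).
\end{equation}

\begin{theorem}[Closed form of the law]\label{thm:closed}
Assume \eqref{eq:lind}, and let $\CE$ be a standard exponential variable independent of the trees. There is a coupling under which, with high probability (whp),
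\begin{equation}\label{eq:closed}
\dG(v_r,v_b)=\Big\lceil\frac1{\log\nu_n}\log\frac{(\nu_n-1)\ell_n\,\CE}{W_rW_b}\Big\rceil ,
\end{equation}
read as $\infty$ when $W_rW_b=0$. In particular, uniformly in $k$,
\[
\Pv\big(\dG(v_r,v_b)>k\big)=\Ev\Big[\exp\Big\{-\frac{\nu_n^{k}\,W_rW_b}{(\nu_n-1)\ell_n}\Big\}\Big]+o(1).
\]
\end{theorem}

This is the formula of \cite{HHM}, proved there for i.i.d.\ degrees with $\tau>3$, except that $\nu_n$ and $W_q$ now depend on $n$. Condition \eqref{eq:lind} holds whenever $D_n^2$ is uniformly integrable, and also for power laws with $\tau\in(2,3)$ truncated below $n^{1/(\tau-1)-\delta}$, $\delta>0$.

The next theorem dispenses with \eqref{eq:lind}. Every degree sequence has a subsequence that falls under one of its two cases.

\begin{theorem}[The law in general]\label{thm:law}
Assume that either
\begin{enumerate}
\item[(a)] $\nu_n\to\infty$, or
\item[(b)] $\nu_n\to\nu_\infty<\infty$ and $d_i/\sqrt{\ell_n}\to a_i$ for every fixed $i$.
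\end{enumerate}
Stop the trees at $\theta=\ve_n\sqrt{\ell_n}$, where $\ve_n\to0$ slowly enough. There is a coupling under which, whp,
\[
\dG(v_r,v_b)=\begin{cases}\infty&\text{if one of the trees fails,}\\ A_r+A_b&\text{if both succeed and they share an outer label,}\\ A_r+A_b+\widehat\Delta&\text{otherwise.}\end{cases}
\]
Given the stopped trees, $\widehat\Delta\ge1$ has the following law. In case \textup{(a)}, it equals $2$ with probability $\e^{-x_rx_b/\ell}$, and $1$ otherwise. In case \textup{(b)}, it exceeds $j$ with probability $\Ev[\exp\{-\sigma_jx_b/\sqrt\ell\}]$, where $\sigma_0:=0$,
\begin{equation}\label{eq:sigma}
\sigma_{j+1}:=\frac{x_r}{\sqrt\ell}+\nu_0\sigma_j+\sum_{i\notin\CV}a_i\ind\{E_i\le a_i\sigma_j\},\qquad \nu_0:=\nu_\infty-\sum_{i\ge1}a_i^2,
\end{equation}
and the expectation is over i.i.d.\ standard exponential variables $E_i$.
\end{theorem}

\subsubsection{Truncated power laws}
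We return to the setting of \cite{HK}.

\begin{assumption}[Truncated power law]\label{as:pl}
There are $\tau\in(2,3)$, $\kappa\in(0,1)$, $C_1>0$ and $M=M_n\to\infty$ such that, for every $\ve>0$ and all large $n$, we have $d_1\le M^{1+\ve}$ and
\[
\big|\log\big(s^{\tau-1}\Pv(D_n>s)\big)\big|\le C_1(1+\log s)^\kappa\qquad\text{for }1\le s\le M^{1-\ve}.
\]
Moreover, $D_n$ converges in distribution to some $D$.
\end{assumption}

This is weaker than the hypotheses of \cite[Theorem 1.8]{HK}. It asks for no growth rate of $M_n$, no rate of convergence and no minimal degree two. It implies Assumption~\ref{as:super}, as we check in Section~\ref{s:pl}.

Let $\alpha:=\tau-2$. Let $(Z_k)$ be the limiting branching process, with offspring $D$ at the root and offspring $D^\star$, the limit of $D_n^\star$, elsewhere. Davies \cite{Dav} proved that if $\log(s^\alpha\Pv(D^\star>s))=O((\log s)^\kappa)$, as is the case here, then $\alpha^k\log(Z_k\vee1)$ converges almost surely to a finite limit $Y$, which is positive almost surely on survival. For $R_n\to\infty$ slowly enough, define
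\[
Y_q^{(n)}:=\alpha^{R_n}\log\big(1\vee\#\{w:\dG(v_q,w)=R_n\}\big).
\]
When $Y_q^{(n)}>0$, define the integer $T_q$ and $f_q\in[0,1)$ by
\[
\frac{\log\log M_n-\log Y_q^{(n)}}{|\log\alpha|}=T_q+1+f_q .
\]

\begin{theorem}[Distances for every truncation]\label{thm:pl}
Under Assumption~\ref{as:pl}, let $v_r,v_b$ be uniformly chosen. Then $(Y_r^{(n)},Y_b^{(n)})$ converges in distribution to two independent copies of $Y$. Conditionally on $v_r$ and $v_b$ being connected, whp,
\begin{equation}\label{eq:pl}
\dG(v_r,v_b)=T_r+T_b+1+\Big\lceil\frac{\log n}{\log\nu_n}-\frac{(\tau-2)^{f_r}+(\tau-2)^{f_b}}{3-\tau}+\op(1)\Big\rceil .
\end{equation}
In particular \eqref{eq:meta} holds. If $Y$ has no atom in $(0,\infty)$, the term $\op(1)$ can be omitted.
\end{theorem}

For bounded degrees, $\psi(p)=\nu p(1+O(p))$, so Theorem~\ref{thm:tight} gives $\log n/\log\nu_n+\Op(1)$. Thus \eqref{eq:meta} covers the whole passage from bounded degrees to the natural cutoff $n^{1/(\tau-1)}$.

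\subsubsection{Attack vulnerability}
A targeted attack deletes all vertices above some degree, which may now grow arbitrarily slowly.

\begin{corollary}\label{cor:attack}
Under Assumption~\ref{as:pl}, let $\widetilde M_n\le M_n$ tend to infinity, and delete all vertices of degree larger than $\widetilde M_n$. Then Theorem~\ref{thm:pl} holds for the remaining graph, with $\widetilde M_n$ and $\ell^{-1}\sum_{v:\,d_v\le\widetilde M_n}d_v(d_v-1)$ in place of $M_n$ and $\nu_n$.
\end{corollary}

\subsection{Examples}
Here $v_r,v_b$ are uniformly chosen and conditioned to be connected, and one degree is raised by one if parity requires it. The computations are in Section~\ref{s:ext}.

\begin{example}[Hard truncation]\label{ex:hard}
Let $\tau=5/2$, let $M=n^{\beta_n}\le n^{1/3}$ be an integer tending to infinity, and let $d_i=\min\{M,1+\lfloor(n/i)^{2/3}\rfloor\}$. These degrees satisfy Assumptions 1.1--1.3 of \cite{HK}. With $c_*:=4/(1+\zeta(3/2))\approx1.107$,
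\begin{equation}\label{eq:counter}
\dG(v_r,v_b)-\frac{2\log\log M}{|\log(\tau-2)|}-\frac1{(3-\tau)\beta_n}=-\frac{4\log c_*+o(1)}{\beta_n^2\log n}+\Op(1).
\end{equation}
So \eqref{eq:HK} is a correct centering for these degrees if and only if $\liminf\beta_n\sqrt{\log n}>0$.
\end{example}

\begin{example}[The exponent $\tau=3$]\label{ex:three}
Suppose that $\ell=O(n)$ and that, for some $a>0$, $\Ev[\min(D_n^\star,z)]=a\log z+O(1)$ uniformly in $1\le z\le\sqrt n$. An instance is $d_i=1+\lfloor\sqrt{n/i}\rfloor$, with $a=2/(1+\pi^2/6)$. With $\mathrm{li}$ the logarithmic integral,
\[
\dG(v_r,v_b)=\frac2a\,\mathrm{li}\Big(\frac a2\log n\Big)-\log\log\log n+\Op(1).
\]
The leading order is the familiar $\log n/\log\log n$.
\end{example}

\begin{example}[The exponent $\tau=2$]\label{ex:two}
Suppose that $\ell=O(n)$ and that, for some $a>0$, $\Pv(D_n^\star>s)\asymp(\log s)^{-a}$ uniformly in $2\le s\le\sqrt n$. Then $\dG(v_r,v_b)=2\log^*n+\Op(1)$, where $\log^*n$ is the number of logarithms needed to bring $n$ below one.
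\end{example}

\subsection{Discussion and open questions}
\subsubsection*{Why one formula fits all degree sequences}
A neighborhood with $o(\sqrt\ell)$ half-edges is whp an exact branching process, however heavy the tail of the degrees. Two neighborhoods with many more than $\sqrt\ell$ half-edges are whp adjacent. Supercriticality crosses the gap between these scales in few steps, so the distance is essentially the sum of two hitting times of level $\sqrt\ell$. The iterates $\psi^{\circ k}(1/\theta)$ measure the chance that generation $k$ has size $\theta$ or more. They therefore locate these hitting times even when mean generation sizes are misleading.

\subsubsection*{Open questions}
We do not treat nearly critical sequences, for which Assumption~\ref{as:super} fails. We also do not revisit the results of \cite{HK} on the number and shape of shortest paths. It would be interesting to know whether Theorem~\ref{thm:tight} holds for uniform simple graphs with degrees of infinite variance.

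\subsubsection*{Notation}
Constants $C$ depend only on the constants in the assumptions, and $\asymp$ means equality up to such factors. We omit integer parts where they play no role. A statement holds for $\ve_n\to0$ \emph{slowly enough} if it holds for all null sequences above some fixed null sequence, and similarly for $R_n\to\infty$. We put
\[
\rho:=1+c/2,\qquad N:=\sqrt{\ell/\nu}.
\]
Note that $\nu\ge1+c$ and $\ell\nu\le\sum_vd_v^2\le2\ell\nu$. So \eqref{eq:lind} says that $d_1=o(\nu N)$. As $\nu\le d_1$, it implies $N\to\infty$ and $\nu N=\ell/N=o(\ell)$.

\subsection{Overview of the proof}
In Section~\ref{s:grow} we locate the times $A_q$ and embed the stopped trees in the graph. In Section~\ref{s:connect} we find the law of the distance between their boundaries, by reducing the exploration to a one-dimensional recursion. Section~\ref{s:dist} combines the two steps to prove Theorems~\ref{thm:tight}, \ref{thm:closed} and~\ref{thm:law}. In Section~\ref{s:pl} we express $\log W_q$ through $Y_q^{(n)}$, which gives Theorem~\ref{thm:pl}. Section~\ref{s:ext} treats the attack and the examples.

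\section{Growing the two clusters}\label{s:grow}

\subsection{The time to reach a given size}
The function $\psi$ is increasing and concave, and
\begin{equation}\label{eq:series}
\psi(p)=p\sum_{k\ge0}(1-p)^k\,\Pv(D_n^\star>k)\ge p(1-p)^K(1+c).
\end{equation}
Hence $\psi(p)\ge\rho p$ on $[0,p_0]$, and $\psi^{\circ i}(p)\ge\min(\rho^ip,p_0)$ for all $p\in[0,1]$. It follows that, for $\theta\le\theta'$,
\begin{equation}\label{eq:shift}
0\le t(d,\theta')-t(d,\theta)\le1+\log_\rho(\theta'/\theta),\qquad 0\le t(1,\theta)-t(d,\theta)\le1+\log_\rho d.
\end{equation}
Let $U_q:=Z_1^{(q)}+\dots+Z^{(q)}_{A_q}$ be the number of draws in the stopped tree.

\begin{lemma}\label{lem:time}
For all $\theta\ge2$ and $j\ge1$:
\begin{enumerate}
\item[(i)] $\Ev[U_q]\le C\theta$;
\item[(ii)] $\CT_q$ succeeds with probability at least $p_0$;
\item[(iii)] $\Pv\big(\CT_q\text{ succeeds},\ |A_q-t(d_{v_q},\theta)|>2j\big)\le C\e^{-j/C}$.
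\end{enumerate}
\end{lemma}

\begin{proof}
We drop $q$, and write $d=d_{v_q}$ and $t=t(d,\theta)$.

(i) On $\{1\le k\le A\}$ we have $Z_k<\theta$. Truncating each offspring number at $K$ gives
\[
\Ev[\min(Z_{k+1},K\theta)\mid Z_1,\dots,Z_k]\ge(1+c)Z_k=\min(Z_k,K\theta)+cZ_k .
\]
Summing these drifts up to time $A$ yields $c\,\Ev[U]\le K\theta$. In particular $A<\infty$ almost surely.

(ii) A tree that survives therefore succeeds. It survives with probability at least $\lim_k\psi^{\circ k}(1)\ge p_0$.

(iii) Let $\pi_k:=\psi^{\circ k}(1/\theta)$ and $\pi_k':=\psi^{\circ k}(1)$. Then
\[
\Ev[(1-1/\theta)^{Z_{k+1}}]=(1-\pi_k)^d,\qquad \Pv(Z_{k+1}=0)=(1-\pi'_k)^d .
\]
For $k<t$, Markov's inequality gives $\Pv(Z_{k+1}\ge\theta)\le2d\pi_k\le2p_0\rho^{-(t-1-k)}$. Summing over $k<t-2j$ bounds the probability of an early success.

For the other direction let $k=t+2j$. Since $(1-1/\theta)^\theta\ge1/4$,
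\begin{equation}\label{eq:late}
\Pv(A>k)\le\Pv(0<Z_{k+1}<\theta)\le4\big[(1-\pi_k)^d-(1-\pi_k')^d\big].
\end{equation}
Recall that $\pi_t\ge p_0/d$. If $d>\rho^j$, then $d\pi_k\ge p_0\rho^j$, and \eqref{eq:late} is at most $4\exp\{-p_0\rho^j\}$.

If $d\le\rho^j$, then $\pi_{t+j}$ and $\pi'_{t+j}$ lie in $[p_0,1]$. The map $\psi$ sends this interval to itself and has a fixed point $\eta>p_0$ in it. Its chord from $p_0$ to $\eta$ has slope at most $1-cp_0/2$. By concavity, $|\psi(p)-\eta|\le(1-cp_0/2)|p-\eta|$ on $[p_0,1]$. Hence $|\pi_k-\pi'_k|\le2(1-cp_0/2)^j$. On this interval, $p\mapsto(1-p)^d$ has Lipschitz constant $d(1-p_0)^{d-1}\le1/p_0$, so \eqref{eq:late} is again exponentially small in $j$.
\end{proof}

\subsection{Coupling the stopped trees to the graph}
Let $\CF$ be the $\sigma$-algebra generated by the stopped trees and their draws. Let $\Delta$ be the length of a shortest path in the graph that begins with a half-edge of $X_r$ and ends with a half-edge of $X_b$.

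\begin{lemma}\label{lem:couple}
Let $\theta\to\infty$ with $\theta=o(\sqrt\ell)$. There are a coupling of the graph and the trees, and an event $\CG\in\CF$ with $\Pv(\CG)\to1$, on which the following hold.
\begin{enumerate}
\item[(i)] For $k\le A_q$, the labels in generation $k$ of $\CT_q$ are exactly the vertices at distance $k$ from $v_q$. If a tree fails, then $\dG(v_r,v_b)=\infty$.
\item[(ii)] If both trees succeed and share an outer label, then $\dG(v_r,v_b)=A_r+A_b$.
\item[(iii)] If both succeed and share no outer label, then $\dG(v_r,v_b)=A_r+A_b+\Delta$ and $x_r,x_b\ge\theta$. The $2(U_r+U_b)$ half-edges of $\CV$ outside $X_r\cup X_b$ are paired among themselves. Given $\CF$, all other half-edges are paired uniformly, independently of the later generations of the trees.
\item[(iv)] If $\theta=o(N)$, then all labels in the stopped trees are distinct, so that $x_q=Z^{(q)}_{A_q+1}$.
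\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\lambda$ with $\theta=o(\lambda)$ and $\lambda=o(\sqrt\ell)$. List each tree in breadth-first order. Its \emph{head} is the longest initial segment in which the degrees of the labels sum to at most $4\lambda$. Let $\CG$ be the event that $U_r,U_b\le\lambda$ and that, within the two stopped trees, no half-edge is drawn twice and no individual of a head shares its label with another individual.

The first condition holds whp by Lemma~\ref{lem:time}(i). Consider the first $\lambda$ draws of each tree. They contain a repeated half-edge with probability at most $4\lambda^2/\ell$. Each of them has probability at most $8\lambda/\ell$ of producing a label that occurs in the head of the other tree, or earlier in the head of its own tree. This covers all violations of the last condition, because $v_r\ne v_b$ and a root whose label occurs in a head lies in its own head. Thus $\Pv(\CG)\to1$.

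For (iv), take $\lambda=o(N)$. Two given draws have the same label with probability $\sum_vd_v^2/\ell^2\le2/N^2$, and a given draw has the label of a root with probability at most $2d_1/\ell\le3/N$. So we may add to $\CG$ that all labels are distinct.

Now we build the graph. The children of an individual correspond to the half-edges of its label, other than the one it drew. Go through the non-root individuals of the stopped trees, red before blue. For each, pair the half-edge it corresponds to with the half-edge it draws. Abort if the two coincide or if one of them is already paired. In all cases, finish by pairing the remaining half-edges uniformly with fresh randomness. Each step joins a half-edge specified in advance to a uniform free one, so the outcome is a uniform pairing.

On $\CG$, the degrees of the inner labels of $\CT_q$ sum to at most $2U_q\le2\lambda$, and so do those of all labels of a failed tree. These individuals lie in heads, so their labels occur only once. Hence the construction is not aborted, and it pairs all their half-edges. This proves (i) and (ii). In case (iii), a path from $v_r$ to $v_b$ must leave the red labels through $X_r$ and enter the blue labels through $X_b$, which gives the formula for the distance.

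It remains to show that $x_q\ge\theta$ on success. If $A_q=0$, or if the whole stopped tree lies in the head, then $x_q=Z^{(q)}_{A_q+1}\ge\theta$. Otherwise the head and the next individual have distinct labels with total degree above $4\lambda$. At most $2\lambda$ of this belongs to inner labels, and at most $\lambda$ half-edges were drawn. So $x_q\ge\lambda\ge\theta$.
\end{proof}

\section{Connecting the two clusters}\label{s:connect}

A \emph{state} consists of a vertex set $\CV$, two disjoint non-empty sets $X_r,X_b$ of half-edges attached to $\CV$, and a pairing of the other half-edges of $\CV$ among themselves. We complete the pairing uniformly and study $\Delta$. Write $x=|X_r|$ and $y=|X_b|$, and let $V$ be the total degree of $\CV$.

Let $g_1,g_2,\dots$ be i.i.d.\ uniform half-edges outside $X_b$, and put
\[
\Phi(s):=\sum_{v\notin\CV}(d_v-1)\ind\{g_i\text{ is attached to $v$ for some }i\le s\}.
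\]
The indicator of $v$ has mean $1-(1-d_v/(\ell-y))^s$, and any two indicators are negatively correlated. So for $\Phi(s)$, and for any partial sum of it,
\begin{equation}\label{eq:var}
\text{variance}\le(\text{largest degree in the sum})\times\text{mean}.
\end{equation}

\begin{lemma}\label{lem:rec}
There are random variables $0=s_0\le s_1\le\dots\le\infty$ such that, for every $j\ge0$:
\begin{enumerate}
\item[(i)] $\Pv(\Delta>j)=\Ev[(1-y/\ell)^{s_j}]$;
\item[(ii)] $s_{j+1}\ge(x+\Phi(s_j))/2$;
\item[(iii)] if $V=o(\ell)$ and $H=o(\ell)$, then $s_{j+1}\wedge H=(x+\Phi(s_j))\wedge H+\op(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We explore from $X_r$ in rounds. Round $1$ treats the half-edges of $X_r$, and round $j+1$ treats those of the vertices discovered in round $j$. To treat a half-edge that is still free, we draw uniform half-edges until one is free and different from it, and we pair the two. The other draws are discarded. Then $\Delta$ is the round in which a half-edge of $X_b$ is first drawn.

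Let $s_j$ be the number of draws used in the first $j$ rounds when the exploration is fed with $g_1,g_2,\dots$ instead. The true draws arise from this sequence by inserting draws in $X_b$, each true draw being of that kind independently with probability $y/\ell$. This gives (i).

Let $\mathcal A$ consist of $X_r$ and of the half-edges of the vertices discovered in the first $j$ rounds, except those through which they were discovered. Then $|\mathcal A|=x+\Phi(s_j)$, and round $j+1$ ends when all of $\mathcal A$ is paired. A draw pairs at most two elements of $\mathcal A$, which gives (ii).

For (iii), both minima equal $H$ if $|\mathcal A|\ge2H$, so suppose that $|\mathcal A|<2H$. Call a draw \emph{exceptional} if it lands on $\CV$, on an earlier draw, or on the part of $\mathcal A$ discovered so far. Any other draw in rounds $1,\dots,j+1$ pairs exactly one element of $\mathcal A$. Therefore $|s_{j+1}\wedge H-|\mathcal A|\wedge H|$ is at most the number of exceptional draws among the first $s_{j+1}\wedge H$. Each of these draws is exceptional only if it lands in a set of at most $V+3H$ half-edges that is known beforehand. The expected number of such draws is at most $H(V+3H)/(\ell-y)=o(H)$.
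\end{proof}

\begin{proposition}\label{prop:connect}
Fix $\ve>0$. In each of the following situations, the total variation distance between the laws of $\Delta$ and $\widehat\Delta$ tends to zero, uniformly over the states considered.
\begin{enumerate}
\item[(a), (b)] The corresponding case of Theorem~\ref{thm:law} holds, $\widehat\Delta$ is as defined there, $x,y\ge\ve\sqrt\ell$ and $V-x-y\le\sqrt\ell$.
\item[(c)] Condition \eqref{eq:lind} holds, $x,y\ge\ve N$, $V\le\nu N$, and
\[
\Pv(\widehat\Delta>j)=\exp\{-xy(1+\nu+\dots+\nu^{j-1})/\ell\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
In case (b), discarding finitely many vertices changes $\Ev[\min(D_n^\star,K)]$ by $o(1)$, so $\nu_0\ge1+c$. Hence, in all three cases,
\begin{equation}\label{eq:tail}
\Pv(\widehat\Delta>j)\le\exp\{-\ve^2(1+c)^{j-2}\}\qquad(j\ge2).
\end{equation}
It therefore suffices to show that $\Pv(\Delta>j)-\Pv(\widehat\Delta>j)\to0$ for each fixed $j$ and every sequence of states. We may pass to subsequences freely.

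If $xy/\ell\to\infty$, then Lemma~\ref{lem:rec}(i)--(ii) gives $\Pv(\Delta>1)\le\e^{-xy/(2\ell)}\to0$, and also $\Pv(\widehat\Delta>1)\to0$. So assume that $xy=O(\ell)$. In cases (a) and (b), it follows that $x$, $y$ and $V$ are all of order $\sqrt\ell$. In every case $V=o(\ell)$, and Lemma~\ref{lem:rec}(iii) with $H=2x$ gives $s_1=(1+\op(1))x$. This settles $j=1$.

\emph{Case} (a). By Lemma~\ref{lem:rec}(i)--(ii), it is enough to show that $\Phi(x/2)/\sqrt\ell\to\infty$ in probability. If $d_1/\sqrt\ell\to\infty$, then vertex $1$ lies outside $\CV$ and is whp among the first $x/2$ draws, and we are done. If $d_1=O(\sqrt\ell)$, then each $v\notin\CV$ is drawn with probability of order $d_v/\sqrt\ell$. So $\Ev[\Phi(x/2)]/\sqrt\ell$ is at least a constant times $\nu-V^2/\ell$, which tends to infinity. Chebyshev's inequality and \eqref{eq:var} complete this case.

\emph{Case} (b). We may assume that $x/\sqrt\ell\to\bar x$ and $y/\sqrt\ell\to\bar y$, and that each fixed $i$ is eventually in $\CV$ or eventually outside it. Let $J$ be the set of those eventually outside, and put
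\[
\Phi_\infty(s):=\nu_0s+\sum_{i\in J}a_i\ind\{E_i\le a_is\}.
\]
Fix $I$. The first times at which the vertices $i\le I$ in $J$ are drawn, divided by $\sqrt\ell$, converge jointly to $E_i/a_i$. The contribution of the vertices $i>I$ to $\Phi(s\sqrt\ell)/\sqrt\ell$ has mean $s(\nu_\infty-\sum_{i\le I}a_i^2)+O(a_I)+o(1)$, where we use that $\sum_{i\in\CV,\,i>I}d_i^2\le d_IV$. By \eqref{eq:var}, its variance is $O(a_I)+o(1)$. Letting $I\to\infty$ shows that $\Phi(\cdot\,\sqrt\ell)/\sqrt\ell$ converges to $\Phi_\infty$ in finite-dimensional distributions. These functions are monotone. So in a Skorokhod representation, the convergence holds along any sequence of arguments that tends to a continuity point of $\Phi_\infty$.

Define $\bar\sigma_0=0$ and $\bar\sigma_{j+1}=\bar x+\Phi_\infty(\bar\sigma_j)$, a strictly increasing sequence. If $E_i=a_i\bar\sigma_j$ with $j\ge1$, then the term $i$ has not contributed to $\bar\sigma_j$. So $\bar\sigma_j$ equals its value with that term deleted, which is independent of $E_i$. This event thus has probability zero, and every $\bar\sigma_j$ is almost surely a continuity point.

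Apply Lemma~\ref{lem:rec}(iii) with $H=L\sqrt\ell$ and $L$ arbitrarily large. By induction, $s_j/\sqrt\ell\to\bar\sigma_j$ in distribution, so $\Pv(\Delta>j)\to\Ev[\e^{-\bar y\bar\sigma_j}]$. The functions that drive \eqref{eq:sigma} also converge to $\Phi_\infty$, because $\sum_ia_i^2<\infty$. By the same argument, $\Pv(\widehat\Delta>j)$ has the same limit.

\emph{Case} (c). Let $s$ be deterministic and of order $N$. Then $sd_1/\ell\to0$ and $\sum_{v\in\CV}d_v^2\le d_1V=o(\ell\nu)$, so $\Ev[\Phi(s)]=(1+o(1))\nu s$. As $d_1=o(\nu s)$, \eqref{eq:var} gives
\begin{equation}\label{eq:lln}
\Phi(s)=(1+\op(1))\,\nu s.
\end{equation}
Put $z_j:=x(1+\dots+\nu^{j-1})$, so that $z_{j+1}=x+\nu z_j$. We may assume that each $z_j/N$ converges in $[\ve,\infty]$. Let $j_0\le\infty$ be the first $j\ge1$ for which the limit is infinite.

We claim that $s_j=(1+\op(1))z_j$ for $1\le j\le j_0$. If this holds for some $j<j_0$, then \eqref{eq:lln} and monotonicity give $x+\Phi(s_j)=(1+\op(1))z_{j+1}$. Lemma~\ref{lem:rec}(iii) with $H=2z_{j+1}=O(\nu N)$ then gives the claim for $j+1$. By Lemma~\ref{lem:rec}(i), this settles all $j\le j_0$.

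For $j>j_0$ and any fixed $L$, whp $s_j\ge\Phi(LN)/2\ge L\nu N/3$, so that $ys_j/\ell\ge\ve L/3$. Hence $\Pv(\Delta>j)\to0$. Also $yz_j/\ell\ge\ve z_{j_0}/N\to\infty$, so $\Pv(\widehat\Delta>j)\to0$.
\end{proof}

By a diagonal argument, the proposition remains true with $\ve=\ve_n\to0$ slowly enough.

\section{Distances in the graph}\label{s:dist}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Apply Lemma~\ref{lem:couple} with $\theta=\ve_n\sqrt\ell$. By Lemma~\ref{lem:time}(i), whp $2(U_r+U_b)\le\sqrt\ell$. So in case (iii) of Lemma~\ref{lem:couple}, the state whp satisfies the hypotheses of Proposition~\ref{prop:connect}(a) or (b). A maximal coupling given $\CF$ makes $\Delta=\widehat\Delta$ whp.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $\omega_n\to\infty$. It suffices to show that every subsequence has a further subsequence along which the connection probability is at least $p_0^2-o(1)$ and, on connection, the centered distance is whp at most $\omega_n$ in absolute value. We may therefore assume that Theorem~\ref{thm:law} applies, with $\log(1/\ve_n)=o(\omega_n)$.

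By that theorem, whp the vertices are connected exactly when both trees succeed. This has probability at least $p_0^2$. On success, Lemma~\ref{lem:time}(iii) and \eqref{eq:shift} give
\[
A_q=t(d_{v_q},\sqrt\ell)+\Op(\log(1/\ve_n)),
\]
and \eqref{eq:tail} gives $\widehat\Delta=\Op(\log(1/\ve_n))$. This proves the first statement. The second follows from \eqref{eq:shift}.
\end{proof}

We need one fact about $W_q$. Given that $Z_k^{(q)}=z$ at a stopping time $k\ge1$, the variable $\nu^{k-1}W_q$ is a sum of $z$ i.i.d.\ martingale limits with mean one. Each has variance $\mathrm{Var}(D_n^\star)/(\nu(\nu-1))\le Cd_1/\nu$. So, given the tree up to generation $k$,
\begin{equation}\label{eq:W}
\nu^{k-1}W_q\text{ has mean $z$ and variance at most }Czd_1/\nu.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Take $\theta=\ve_nN$, where $\ve_n\to0$ so slowly that $d_1=o(\nu\theta)$ and Proposition~\ref{prop:connect}(c) applies. Then $\theta\to\infty$, and all parts of Lemma~\ref{lem:couple} hold. If a tree fails, both sides of \eqref{eq:closed} are whp infinite. So suppose that both succeed.

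Wald's identity gives $\Ev[V]\le2d_1+(\nu+1)\Ev[U_r+U_b]=O(\ve_n\nu N)$. So whp $V\le\nu N$, and
\[
z:=\frac{x_rx_b}{(\nu-1)\ell}\le\frac{CV^2}{\nu\ell}=\Op(\ve_n^2).
\]
By Proposition~\ref{prop:connect}(c), we can couple so that whp $\Delta=\min\{j:z(\nu^j-1)\ge\CE\}$, with $\CE$ independent of the trees. Then
\[
\dG(v_r,v_b)=\Big\lceil\frac1{\log\nu}\log\frac{(\nu-1)\ell\,(\CE+z)}{x_r\nu^{-A_r}\cdot x_b\nu^{-A_b}}\Big\rceil .
\]
Since $x_q=Z^{(q)}_{A_q+1}\ge\theta$ and $d_1/\nu=o(\theta)$, \eqref{eq:W} gives $x_q\nu^{-A_q}=(1+\op(1))W_q$. So the logarithm of the last fraction differs by $\op(1)$ from the one in \eqref{eq:closed}. The latter is $\log\CE$, which has a bounded unimodal density, plus an independent variable. As $\log\nu\ge\log(1+c)$, it lies within $\delta$ of a multiple of $\log\nu$ with probability $O(\delta)$. Hence the two ceilings agree whp.
\end{proof}

\section{Truncated power laws}\label{s:pl}

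In this section Assumption~\ref{as:pl} holds, $v_r,v_b$ are uniformly chosen, and $m:=\log M$. The assumption gives $\Pv(D_n>s)\le Cs^{-1-\alpha/2}$ for all $s\ge1$ and large $n$. So $D_n$ is uniformly integrable, $\ell\asymp n$, and $D_n^\star$ converges to a variable with infinite mean. In particular Assumption~\ref{as:super} holds. Since $\Pv(D_n>M^{1-\ve})\ge1/n$, we also have $d_1=M^{1+o(1)}$ and $n\ge M^{1+\alpha-o(1)}$.

\subsection{Growth below the cutoff}

\begin{claim}\label{cl:psi}
We have $\nu=M^{1-\alpha+o(1)}$. There is a constant $C_2$ such that, for every $\ve>0$ and all large $n$,
\[
|\log\psi(\e^{-u})+\alpha u|\le C_2(1+u)^\kappa\qquad\text{for }0\le u\le(1-\ve)m.
\]
\end{claim}

\begin{proof}
Since $1-(1-p)^k\asymp\min(pk,1)$,
\[
\psi(p)\asymp\Ev\big[D_n\min(pD_n,1)\ind\{D_n\ge2\}\big]\asymp\int_1^\infty\min(ps,1)\,\Pv(D_n>s)\,ds .
\]
Dividing by $p\downarrow0$ gives $\nu\asymp\int_1^\infty s\,\Pv(D_n>s)\,ds$. Split both integrals at $M^{1-\delta}$. Above this point, $\Pv(D_n>s)$ is at most $M^{-(1-\delta)(1+\alpha)+o(1)}$, and it vanishes beyond $M^{1+\delta}$. Hence $\nu=M^{1-\alpha+O(\delta)}$ for every $\delta>0$.

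Let $p=\e^{-u}$ and $\delta=\alpha\ve/3$. The upper part of the integral for $\psi(p)$ is at most $M^{-\alpha+3\delta}\le\e^{-\alpha u}$. In the lower part, substitute $s=\e^{u+w}$. As $(1+u+w)^\kappa\le(1+u)^\kappa+|w|^\kappa$, it is at most
\[
\e^{-\alpha u+C_1(1+u)^\kappa}\int_{\mathbb R}\min(\e^w,1)\,\e^{-\alpha w+C_1|w|^\kappa}\,dw,
\]
and this integral is finite. The range $0\le w\le1$ gives the matching lower bound.
\end{proof}

\begin{lemma}\label{lem:step}
There are constants $B,z_0$ such that the following holds for every $\ve\in(0,\alpha)$ and all large $n$. If $S$ is a sum of $z\in[z_0,M^{\alpha-\ve}]$ independent copies of $D_n^\star$, and $w=\log z$, then
\[
\Pv\big(|\alpha\log S-w|\ge Bw^\kappa\big)\le3\e^{-w^\kappa}.
\]
\end{lemma}

\begin{proof}
Let $u_\pm=(w\pm Bw^\kappa)/\alpha$, which is at most $(1-\ve)m$ for large $n$. By Claim~\ref{cl:psi}, for suitable $B$ and $z_0$, we have $z\psi(\e^{-u_+})\le\e^{-w^\kappa}$ and $z\psi(\e^{-u_-})\ge\e^{w^\kappa}$. Since $\Ev[(1-p)^S]=(1-\psi(p))^z$, Markov's inequality gives, for $p\le1/2$,
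\[
\Pv(S\ge1/p)\le2z\psi(p),\qquad \Pv(S\le1/p)\le4\e^{-z\psi(p)}.
\]
Apply these with $p=\e^{-u_+}$ and $p=\e^{-u_-}$, respectively.
\end{proof}

\subsection{The martingale limit}
Choose $R=R_n\to\infty$ so slowly that, whp, the first $R$ generation sizes of each $\CT_q$ are at most $m$ and agree, in some coupling, with those of the limiting process. Consider any coupling from Lemma~\ref{lem:couple} with $m<\theta=o(N)$. Whp, $Z_R^{(q)}$ is then the number of vertices at distance $R$ from $v_q$. So we may identify $Y_q^{(n)}$ with $\alpha^R\log(Z_R^{(q)}\vee1)$.

Davies' theorem now gives the convergence of $(Y_r^{(n)},Y_b^{(n)})$. It also shows that, given $Z_R^{(q)}>0$, the variable $\log Y_q^{(n)}$ is tight and $Z_R^{(q)}\to\infty$ in probability.

Define $\Gamma:(0,\infty)\to\mathbb R$ by $\Gamma(z)=z/(1-\alpha)$ on $[\alpha,1]$ and $\Gamma(\alpha z)=\Gamma(z)-1$. The map $u\mapsto\Gamma(\e^u)$ is continuous, with slopes between $\alpha/(1-\alpha)$ and $1/(1-\alpha)$. Put
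\[
\Gamma_q:=\Gamma(Y_q^{(n)}/m)=\frac{\alpha^{f_q}}{1-\alpha}-T_q-1,\qquad \Xi:=\frac{\log n}{\log\nu}-1-\Gamma_r-\Gamma_b .
\]
In this notation, \eqref{eq:pl} says that $\dG(v_r,v_b)=\lceil\Xi+\op(1)\rceil$.

\begin{lemma}\label{lem:W}
Let $\ve>0$ be small and $\theta=M^{\alpha-\ve}$. On $\{Z_R^{(q)}>0\}$, whp the tree succeeds and
\begin{equation}\label{eq:ZA}
\Big|\frac{\log Z^{(q)}_{A_q+1}}{\log\nu}-A_q-1-\Gamma_q\Big|\le C\ve .
\end{equation}
On the same event, $\log W_q/\log\nu=1+\Gamma_q+\op(1)$.
\end{lemma}

\begin{proof}
We drop $q$. Apply Lemma~\ref{lem:step} to the generations $R,\dots,A$ in turn. As long as none of its exceptional events occurs, $\log Z_k$ grows at least geometrically. So the failure probabilities $3\e^{-(\log Z_k)^\kappa}$ and the relative errors $B(\log Z_k)^{\kappa-1}$ have sums that tend to zero as $Z_R\to\infty$. Hence whp the tree succeeds, and uniformly in $R\le k\le A+1$,
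\[
\log Z_k=(1+\op(1))\,\alpha^{-k}Y^{(n)}.
\]
Let $w:=\alpha^{-A-1}Y^{(n)}/m$. From $Z_A<\theta\le Z_{A+1}$ we get $w\in[\alpha-2\ve,1]$ whp. Therefore
\[
\Gamma(Y^{(n)}/m)=\Gamma(w)-A-1=\frac{w}{1-\alpha}-A-1+O(\ve).
\]
By Claim~\ref{cl:psi}, $\log Z_{A+1}/\log\nu=w/(1-\alpha)+\op(1)$. This proves \eqref{eq:ZA}.

Next we show that whp
\begin{equation}\label{eq:WZ}
M^{-4\ve/\alpha}Z_{A+1}\le\nu^AW\le M^\ve Z_{A+1}.
\end{equation}
The upper bound follows from \eqref{eq:W} and Markov's inequality. For the lower bound, note that $d_1/\nu=M^{\alpha+o(1)}$. If $Z_{A+1}\ge M^{\alpha+\ve}$, then \eqref{eq:W} gives $\nu^AW\ge Z_{A+1}/2$ whp. Otherwise, apply Lemma~\ref{lem:step} to $\theta$ of the individuals in generation $A+1$. It shows that whp $Z_{A+2}\ge M^{1-2\ve/\alpha}\ge M^{\alpha+\ve}$. Then \eqref{eq:W} gives $\nu^AW\ge Z_{A+2}/(2\nu)\ge M^{\alpha-3\ve/\alpha}$ whp, which implies \eqref{eq:WZ}. As $\ve$ is arbitrary, \eqref{eq:ZA} and \eqref{eq:WZ} prove the last statement.
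\end{proof}

\subsection{Proof of Theorem~\ref{thm:pl}}
If $Z_R^{(q)}=0$ for some $q$, then whp the vertices are not connected. So it suffices to prove that $\dG(v_r,v_b)=\lceil\Xi+\op(1)\rceil$ on the event that $Z_R^{(r)},Z_R^{(b)}>0$. By passing to subsequences, we may assume that either \eqref{eq:lind} holds or $d_1^2/\sum_vd_v^2$ stays away from zero.

\emph{Below the natural cutoff.} Suppose that \eqref{eq:lind} holds. The coupling in the proof of Theorem~\ref{thm:closed} has $m<d_1/\nu<\theta=o(N)$, so the identification of $Y_q^{(n)}$ above applies. Insert Lemma~\ref{lem:W} in \eqref{eq:closed}. Since $\ell\asymp n$ and $\nu\to\infty$, the quantity inside the ceiling is
\[
1+\frac{\log n}{\log\nu}-(1+\Gamma_r)-(1+\Gamma_b)+\op(1)=\Xi+\op(1).
\]

\emph{At the natural cutoff.} In the other case $n=O(d_1^2)$, so $\log n/\log\nu$ is bounded. We prove the two bounds separately.

For the lower bound take $\theta=M^{\alpha-\ve}$. This is $o(N)$, because $N^2=\ell/\nu\ge M^{2\alpha-o(1)}$. Given $\CF$, the expected number of paths with $j$ edges from $X_r$ to $X_b$ through vertices outside $\CV$ is at most
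\[
\frac{x_rx_b(\ell\nu)^{j-1}}{(\ell-2U_r-2U_b-2j)^j}.
\]
For bounded $j$, this is whp at most $2x_rx_b\nu^{j-1}/\ell$. Only boundedly many $j$ satisfy $x_rx_b\nu^{j-1}<\ell M^{-\ve}$. So whp $x_rx_b\nu^{\Delta-1}\ge\ell M^{-\ve}$. By Lemma~\ref{lem:couple} and \eqref{eq:ZA}, whp
\[
\dG(v_r,v_b)=A_r+A_b+\Delta\ge\Xi-C\ve .
\]

For the upper bound let $k=\lceil m\rceil$. For every $\ve>0$ and large $n$, at least $M^\ve$ vertices have degree above $M^{1-\ve}$. Hence $d_k=M^{1+o(1)}$. Let each vertex of degree above $d_k$ keep $d_k$ of its half-edges, and turn each of its other half-edges into a new vertex of degree one. By uniform integrability, this creates $o(n)$ vertices.

The new graph is a configuration model that satisfies Assumption~\ref{as:pl} with the same $M$ and $D$. It also satisfies \eqref{eq:lind}, since $k$ of its vertices have maximal degree. So the case already proved applies to it, if $R$ grows slowly enough. The ratio $\log n/\log\nu$ is bounded, so it changes by $o(1)$, by Claim~\ref{cl:psi}. The variables $Y_q^{(n)}$ are whp unchanged, since the vertices within distance $R-1$ of $v_q$ whp have degree at most $m+1$. Finally, distances between old vertices have not decreased. Hence $\dG(v_r,v_b)\le\lceil\Xi+\op(1)\rceil$, and \eqref{eq:pl} is proved.

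Tightness in \eqref{eq:meta} follows from the tightness of $\log Y_q^{(n)}$. Finally, suppose that $Y$ has no atom in $(0,\infty)$. Fix $Y_b^{(n)}$ and a compact interval. The values of $\log Y_r^{(n)}$ in that interval for which $\Xi$ is within $\delta$ of an integer form a bounded number of intervals of length $O(\delta)$. Their probability tends to zero, uniformly in $Y_b^{(n)}$, as $n\to\infty$ and then $\delta\to0$. So the term $\op(1)$ whp does not affect the ceiling.\qed

\section{Extensions and by-products}\label{s:ext}

\begin{proof}[Proof of Corollary~\ref{cor:attack}]
Instead of deleting a vertex $v$, replace it by $d_v$ vertices of degree one. This gives the same distances between the surviving vertices, and it creates $o(n)$ new ones. The result is a configuration model whose mean forward degree is the quantity in the statement. For $1\le s\le\widetilde M^{1-\ve}$ and large $n$, we have $\Pv(D_n>\widetilde M)\le\Pv(D_n>s)/2$. So the number of vertices of degree above $s$ changes by a factor of at most two, and Assumption~\ref{as:pl} holds with $\widetilde M$. If $R_n$ grows slowly enough, whp no new vertex is within distance $R_n$ of $v_r$ or $v_b$. Now apply Theorem~\ref{thm:pl}.
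\end{proof}

\begin{proof}[Proof for Example~\ref{ex:hard}]
For integers $1\le k<M$ we have $\Pv(D_n>k)=k^{-3/2}+O(1/n)$, and all degrees lie in $[2,M]$. The laws of $D_n$ and $D_n^\star$ are within $O(M^{-1/2})$ of their limits in total variation. So the assumptions of \cite{HK} hold, as does Assumption~\ref{as:pl}. Further, $\Ev[D_n]\to1+\zeta(3/2)$ and
\[
\Ev[D_n(D_n-1)]=\sum_{k<M}2k\,\Pv(D_n>k)=(4+o(1))M^{1/2}.
\]
Thus $\log\nu=m/2+\log c_*+o(1)$, and
\[
\frac{\log n}{\log\nu}=\frac{2\log n}{m}-(4\log c_*+o(1))\frac{\log n}{m^2}.
\]
Together with \eqref{eq:meta} and $m=\beta_n\log n$, this gives \eqref{eq:counter}.
\end{proof}

\begin{proof}[Proof for Example~\ref{ex:three}]
Let $\phi(z)=\Ev[\min(D_n^\star,z)]$. The hypothesis implies Assumption~\ref{as:super}. By concavity, $\phi(z)=a\log z+O(1+z/\sqrt n)$ for all $z\ge1$. By \eqref{eq:series}, $\psi(p)/p=\Ev[\phi(G)]$, where $G$ is geometric with mean $1/p$. So $\psi(p)/p=a\log(1/p)+O(1)$ for $n^{-1/2}\le p\le1$.

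Put $u_k=-\log\psi^{\circ k}(n^{-1/2})$. As long as $u_k$ exceeds a large constant,
\[
u_{k+1}=u_k-\log(au_k)+O(1/u_k).
\]
Let $F(u)=a^{-1}\mathrm{li}(au)-\frac12\log\log u$. In a second-order Taylor expansion, the two terms of order $1/u_k$ cancel, which leaves
\[
F(u_k)-F(u_{k+1})=1+O\big(1/(u_k\log u_k)\big).
\]
The steps have size of order $\log u_k$, so the errors sum to $O(\int_2^\infty du/(u\log^2u))=O(1)$. Once $u_k$ is bounded, only $O(1)$ steps remain. Using \eqref{eq:shift}, we get $t_n=F(\frac12\log n)+O(1)$, and Theorem~\ref{thm:tight} applies.

For $d_i=1+\lfloor\sqrt{n/i}\rfloor$, we have $\Pv(D_n>k)=\lfloor n/k^2\rfloor/n$, up to the parity correction. Hence $\Ev[D_n]=1+\pi^2/6+O(n^{-1/2})$ and, for integers $z\le\sqrt n$,
\[
\Ev[D_n]\,\phi(z)=\sum_{k\le z}2k\,\Pv(D_n>k)+z\sum_{k>z}\Pv(D_n>k)=2\log z+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof for Example~\ref{ex:two}]
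Assumption~\ref{as:super} holds, and $\psi(p)\asymp p\,\phi(1/p)\asymp(\log(1/p))^{-a}$ for $n^{-1/2}\le p\le1/2$. In the notation above, $u_{k+1}=a\log u_k+O(1)$. By induction, $u_k$ is within a fixed constant factor of the $(k+1)$-fold logarithm of $n$, as long as the latter is large. Hence $t_n=\log^*n+O(1)$, and Theorem~\ref{thm:tight} applies.
\end{proof}

\end{document}
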